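\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\GG}{{\mathbb G}_m}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DCH}{DCH}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
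\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Decomposable cycles on Calabi-Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $n\ge 2$. Call a class in $\CH_0(X)$ \emph{decomposable} if it is the product of two cycle classes of positive codimension, and write $\DCH_0(X)$ for the $\QQ$-span of such classes. By a theorem of Beauville and Voisin~\cite{BV}, $\DCH_0(X)$ has rank $1$ for a $K3$ surface. This fails for general regular surfaces: O'Grady~\cite{OG} showed that the rank is unbounded already for surfaces in $\PP^3$. Does the theorem of Beauville and Voisin extend to Calabi-Yau varieties of higher dimension? The subring generated by divisors on a Calabi-Yau threefold need not inject into cohomology~\cite{Bea}, but one expects a positive answer for $0$-cycles.

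Voisin~\cite{Voi12} gave a positive answer for general hypersurfaces of degree $n+2$ in $\PP^{n+1}$, and Lie Fu~\cite{Fu} did so for general Calabi-Yau complete intersections in projective space. See~\cite{LV1} for hypersurfaces with quotient singularities, \cite{Xu} for complete intersections in smooth weighted projective spaces, and~\cite{LV2} for some special families. Bazhov~\cite{Baz1} considered general anticanonical hypersurfaces in homogeneous varieties. He proved that products of $n$ \emph{divisors} span a group of rank $1$, and he suggested that this should remain true in any Fano manifold whose $1$-cycles inject into homology. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X\in|-K_Y|$ be smooth of dimension $n\ge 2$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $Y$ is a projective Gorenstein toric variety, $-K_Y$ is nef, and $X$ contains no fixed point of the torus.
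\item[(b)] $Y$ is a rational homogeneous variety.
\item[(c)] $Y$ is a Fano manifold with trivial Chow groups which satisfies Hypothesis~\ref{hyp:quantum}.
\end{enumerate}
Then $\DCH_0(X)=\QQ\, o_X$ for a class $o_X$ of degree $1$. Every point on a rational curve of $X$ has class $o_X$.
\end{thm}

Item~(a) covers Batyrev's Calabi-Yau threefolds~\cite{Bat} attached to all the $473{,}800{,}776$ reflexive polytopes of~\cite{KS}. The cycles which are being multiplied are arbitrary; they need not come from $Y$. Hypothesis~\ref{hyp:quantum} is a condition on the quantum cohomology of $Y$. It holds, for example, if quantum multiplication by $c_1(Y)$ has no repeated eigenvalue for some value of the quantum parameters. We do not know whether it holds for every Fano manifold. Without it we prove the result below, which confirms Bazhov's suggestion.

\begin{thm}\label{thm:fano}
Let $Y$ be a Fano manifold such that $\CH_1(Y)\to H_2(Y;\QQ)$ is injective, and let $X\in|-K_Y|$ be smooth of dimension $n\ge2$. There is a class $o_X\in\CH_0(X)$ of degree $1$ with the following properties:
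\begin{enumerate}
\item Every $1$-cycle on $Y$ restricts to a multiple of $o_X$. In particular $c_n(X)$ is a multiple of $o_X$, and so is every product of $n$ divisors on $X$ if $n\ge 3$.
\item $X$ contains a big effective divisor all of whose points have class $o_X$. Every point on a rational curve of $X$ has class $o_X$.
\end{enumerate}
\end{thm}

Here is an outline of the argument. Let $i\colon X\hookrightarrow Y$ be the inclusion, and call a point of $X$ \emph{special} if its class lies in $V:=i^{*}\CH_1(Y)$. If a rational curve of $Y$ meets $X$ in a single point (we call it an \emph{$\aff^1$-curve}), that point is special. By a variant of bend-and-break we construct an $n$-dimensional family of rational curves meeting $X$ in two points, which degenerates only over special points. Its boundary supports a nef and big divisor, and from this we deduce that $\dim V=1$. The family also behaves like an isogeny, and this forces products of two classes in $\ker i_{*}$ to lie in $V$.

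The main difficulty is with the products $i^{*}\gamma\cdot\alpha$, where $\gamma\in\CH(Y)$ and $\alpha\in\CH(X)$ is arbitrary. Such a product lies in $V$ if $\gamma$ is supported on the union of $X$ and the locus swept out by $\aff^1$-curves. We exhibit many classes with this property. If $Y$ is toric, every positive relation $\sum d_jv_j=0$ among the rays gives the class
\begin{equation*}
\sum_j\Big(1+\frac12+\dots+\frac1{d_j}\Big)D_j,
\end{equation*}
and these suffice. If $Y$ is Fano, we get all the high descendant classes of Gromov-Witten theory. Were they not enough, the quantum period of $Y$ would occur twice in the quantum differential equation, and Hypothesis~\ref{hyp:quantum} excludes this.

Several ingredients come from earlier work. Bazhov~\cite{Baz1} used lines with one point of contact to construct constant cycle divisors in the sense of~\cite{Huy}. Correspondences defined by two points of contact are due to Voisin~\cite{Voi04}, and they were applied to small diagonals in~\cite{Baz2,Xu}. The spaces of polynomial maps are Givental's~\cite{Giv}. The relation between descendants and curves with prescribed points of contact appears in Mandel's work~\cite{Man}. The use of Perron-Frobenius theory follows~\cite{GGI,CL}.

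Section~\ref{sec:curves} contains the constructions with rational curves. In Section~\ref{sec:canonical} we define $o_X$ and deal with $\ker i_{*}$, and in Section~\ref{sec:ambient} we deal with classes restricted from $Y$. The two theorems are assembled in Section~\ref{sec:end}.

\bigskip
\noindent
{\bf Conventions and notation:} The ground field is $\CC$, and Chow groups have rational coefficients. As in~\cite{OG}, a smooth projective variety has \emph{trivial Chow groups} if the cycle class map to its rational cohomology is an isomorphism. The class of a point $x$ is $[x]$. We use the following standard fact: in an algebraic family of $0$-cycles, the members of a given class are parametrized by a countable union of closed subsets.

\section{Rational curves with one or two points of contact}\label{sec:curves}
\subsection{The ambient variety}
In Case~(a) of Theorem~\ref{thm:main} the toric variety is smooth along the smooth Cartier divisor $X$, so we may resolve it without changing $X$. Accordingly, we assume the following from now on.

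\begin{hyp}\label{hyp:setting}
$Y$ is smooth and projective of dimension $n+1\ge3$, $i\colon X\hookrightarrow Y$ is a smooth divisor, and one of the following holds:
\begin{enumerate}
\item[(F)] $Y$ is Fano, $X\in|-K_Y|$, and $\CH_1(Y)\to H_2(Y;\QQ)$ is injective.
\item[(T)] $Y\to Y_0$ is a toric resolution which is an isomorphism over the smooth locus of $Y_0$, and $X\subset Y_0$ is as in Item~(a) of Theorem~\ref{thm:main}.
\end{enumerate}
\end{hyp}

Let $H:=\cO_Y(X)$, let $s$ be an equation of $X$, and fix a very ample divisor $L$ on $Y$. The class $H$ is big and semiample. It defines a birational contraction $\nu\colon Y\to\ov Y$ onto a normal variety, and $X=\nu^{-1}(\nu(X))$. Let $\Exc\subset Y$ be the exceptional locus of $\nu$; it is empty in Case~(F). Let $Y^0:=Y$ in Case~(F), and let $Y^0\subset Y$ be the smooth locus of $Y_0$ in Case~(T). Then $X\subset Y^0$, and $K_Y+H$ is trivial on $Y^0$. Thus $X$ is connected and $K_X=0$.

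In Case~(T), let $v_j$ be the primitive generators of the rays of $Y$, and let $D_j$ be the corresponding divisors. A ray is \emph{old} if it is a ray of $Y_0$, and \emph{new} otherwise. Curve classes $\beta$ correspond to relations $\sum d_jv_j=0$, where $d_j=D_j\cdot\beta$. We say that $\beta$ is \emph{positive} if $d_j>0$ for old rays and $d_j=0$ for new rays. Positive classes exist because the fan of $Y_0$ is complete, and they satisfy $H\cdot\beta=\sum d_j$.

\begin{clm}\label{clm:free}
The space $N_1(Y)_{\QQ}$ is spanned by very free rational curves contained in $Y^0$ together with curves disjoint from $X$. In Case~(T), given a positive class $\beta$ and $y\in Y^0$, there is a very free rational curve of class $\beta$ in $Y^0$ which contains $y$ and meets the open orbit.
\end{clm}
\begin{proof}
In Case~(F), rational curves span $N_1(Y)_{\QQ}$ by the Cone Theorem. A rational curve with enough very free teeth attached deforms to a very free curve~\cite[II.7.9--10, IV.3.9]{Kol}, and the claim follows.

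In Case~(T), let $(y_j)$ be homogeneous coordinates of $y$. Choose general polynomials
\begin{equation}\label{eq:poly}
u_j(t)=y_jt^{d_j}+u_{j,1}t^{d_j-1}+\dots+u_{j,d_j}.
\end{equation}
No two of them have a common root, so they define a map $f\colon\PP^1\to Y^0$ of class $\beta$ with $f(\infty)=y$. By the Euler sequence of $Y^0$, the bundle $f^{*}T_Y$ is a quotient of $\bigoplus_{\text{old}}\cO(d_j)$, hence it is ample. Lastly, a divisor class which vanishes on all positive classes is a combination of new $D_j$'s. If it also vanishes on the curves contracted by $Y\to Y_0$, which are disjoint from $X$, then it is zero by the Negativity Lemma.
\end{proof}

\subsection{Special points}
\begin{dfn}
Let $V:=i^{*}\CH_1(Y)\subset\CH_0(X)$. A point $x\in X$ is \emph{special} if $[x]\in V$. A morphism $f\colon\PP^1\to Y$ is an \emph{$\aff^1$-curve} if $f^{-1}(X)$ is a single point, and a \emph{$\GG$-curve} if $f^{-1}(X)$ consists of exactly two points. We let $\Sigma_k\subset Y$ be the closure of the union of the $\aff^1$-curves of $L$-degree at most $k$.
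\end{dfn}

The $\QQ$-vector space $V$ is finite dimensional, and hence countable. It follows that on a connected closed set of special points all points have the same class. Moreover not all points of $X$ are special. Otherwise $\CH_0(X)$ would be supported on a finite set, and this is impossible because $h^0(K_X)=1$, see~\cite{BS}.

\begin{lmm}\label{lmm:connected}
Let $f\colon\cC\to Y$ be a family of stable maps of genus $0$ over a smooth pointed curve $(T,0)$, with markings $\sigma_1,\dots,\sigma_r$, where $r\ge1$. Suppose that for $t\ne0$ the fiber $\cC_t$ is smooth and $f^{-1}(X)\cap\cC_t=\{\sigma_1(t),\dots,\sigma_r(t)\}$. Then every connected component of $f^{-1}(X)\cap\cC_0$ contains one of the points $\sigma_j(0)$.
\end{lmm}
\begin{proof}
A component containing no marking is the support of a connected component $D$ of the Cartier divisor $f^{*}X$. This support is a proper subset of $\cC_0$, so $D^2<0$. On the other hand $D^2=D\cdot f^{*}X\ge0$, because $H$ is nef.
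\end{proof}

The image of each of these connected components is a point or a connected union of rational curves. Hence all its points have the same class in $\CH_0(X)$.

\begin{crl}\label{crl:sigma}
Every point of $\Sigma_k\cap X$ is special. In particular $\Sigma_k\neq Y$.
\end{crl}
\begin{proof}
A point $x\in\Sigma_k\cap X$ lies on a stable map $f\colon C\to Y$ which is a limit of $\aff^1$-curves. By Lemma~\ref{lmm:connected} the set $f^{-1}(X)$ is connected. Thus $i^{*}f_{*}[C]=d[x]$, where $d=\deg f^{*}H>0$.
\end{proof}

\subsection{Bend-and-break}
\begin{lmm}\label{lmm:break}
Let $\beta$ be a curve class with $d:=H\cdot\beta>0$, and let $k:=L\cdot\beta$. Let $y\in\ov Y\setminus\nu(X)$ be such that $\nu^{-1}(y)\cap\Sigma_k=\emptyset$. Let $\cM$ be an irreducible component of the space of morphisms $f\colon\PP^1\to Y$ of class $\beta$ with $\nu f(\infty)=y$, and suppose that its general member is not contained in $\Exc$. Then $\dim\cM\le d$. If equality holds, some $\GG$-curve meets $\nu^{-1}(y)$.
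\end{lmm}
\begin{proof}
Embed $\ov Y$ in $\PP^N$ by sections $r_0=s^m,r_1,\dots,r_N$ of $mH$, and let $c_j:=(r_j/r_0)(y)$. For $f\in\cM$, let $P(t)$ be the monic polynomial of degree $d$ with divisor $f^{*}X$, and let $p_j:=P^m\cdot(r_j/r_0)\circ f$. Then $p_j=c_jt^{md}+(\text{lower terms})$. The map $f\mapsto(P,p_1,\dots,p_N)$ is generically injective. Let $Q$ be the closure of its image in the affine space of such tuples. Rescaling $t$ defines an action of $\CC^{*}$ with positive weights on this affine space, and it preserves $Q$.

Write a point $(P,p_1,\dots,p_N)$ of $Q$ as the limit of a one-parameter family in $\cM$, and take the stable limit of the graphs. We get a morphism $f_0\colon\PP^1\to Y$ with trees of rational curves attached, of total class $\beta$, such that $\nu f_0=(P^m:p_1:\dots:p_N)$. A tree of $H$-degree $e$ attached at $t_0$ corresponds to a common zero of order $me$ at $t_0$, see the Main Lemma of~\cite{Giv}. In particular $\nu f_0(\infty)=y$ and $f_0^{-1}(X)\subset\{P=0\}$. By assumption, no component of this curve which meets $\nu^{-1}(y)$ is an $\aff^1$-curve.

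Suppose that $P=t^d$. Then $f_0^{-1}(X)$ must be empty, so $\nu f_0$ is constant and $p_j=c_jt^{md}$. Thus the fiber over the origin of the equivariant map $P\colon Q\to\aff^d$ is a single point. Since the weights are positive, this map is finite. Hence $\dim\cM\le d$, and in case of equality the map is surjective.

Assume equality. We have $d\ge2$, since the members of $\cM$ are not $\aff^1$-curves. Choose a point of $Q$ with $P=t^{d-1}(t-1)$. If $\nu f_0$ is not constant, then $f_0$ is the required $\GG$-curve. If $\nu f_0$ is constant, the tree attached at $t=1$ has $H$-degree $1$. Its unique component of positive $H$-degree is joined to $f_0$ by curves contracted by $\nu$. That component meets $\nu^{-1}(y)$ and is an $\aff^1$-curve, which is a contradiction.
\end{proof}

If $f$ is very free and contained in $Y^0$, then evaluation at $\infty$ is smooth at $f$. So the space of morphisms in Lemma~\ref{lmm:break} has local dimension
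\begin{equation}\label{eq:dim}
d+\dim_{f(\infty)}\nu^{-1}(y)
\end{equation}
at $f$.

\begin{crl}\label{crl:exc}
Every point of $\Exc\cap X$ is special, and so is every point on a rational curve of $X$.
\end{crl}
\begin{proof}
For the first statement we are in Case~(T). Let $E$ be an irreducible component of $\Exc$ which meets $X$. It contains a fixed point of the torus, hence a general point $y'\in E$ lies in $Y^0\setminus X$. Fix a positive class $\beta$, and let $k=L\cdot\beta$. For the curve through $y'$ given by Claim~\ref{clm:free}, the number~\eqref{eq:dim} is larger than $d$. Therefore $\nu(y')\in\nu(\Sigma_k)$ by Lemma~\ref{lmm:break}, and it follows that $\nu(E)\subset\nu(\Sigma_k)$. If $x\in E\cap X$, the fiber of $\nu$ through $x$ is contained in $X$ and meets $\Sigma_k$. This fiber is a connected union of toric varieties, so $x$ is special by Corollary~\ref{crl:sigma}.

Now let $x$ lie on a rational curve $R\subset X$. If $H\cdot R=0$, then $x\in\Exc$. Otherwise $i^{*}i_{*}[R]$ is a non-zero multiple of $[x]$.
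\end{proof}

\subsection{A self-correspondence}
\begin{prp}\label{prp:Z}
There exist integers $a,b>0$, a smooth projective variety $Z$ of dimension $n$, morphisms $e_1,e_2\colon Z\to X$ with $e_1$ surjective, and an open dense $Z^0\subset Z$ such that the following hold:
\begin{enumerate}
\item $a[e_1(z)]+b[e_2(z)]\in V$ for all $z\in Z$.
\item If $z\notin Z^0$, then $e_1(z)$ is special.
\item $b\,e_1^{*}H+a\,e_2^{*}H=0$ in $\CH^1(Z^0)$.
\item If $\alpha\in\CH(X)$ and $i_{*}\alpha=0$, then $a\,e_1^{*}\alpha+b\,e_2^{*}\alpha=0$ in $\CH(Z^0)$.
\end{enumerate}
\end{prp}
\begin{proof}
A very general point of $Y$ lies on a very free curve in $Y^0$, and by Corollary~\ref{crl:sigma} it lies in no $\Sigma_k$. By Lemma~\ref{lmm:break} and~\eqref{eq:dim}, it lies on a $\GG$-curve. Hence a dense subset of $Y$ is covered by an irreducible family of $\GG$-curves of some class $\beta$, with fixed orders of contact $a,b$. Mark the two points of contact, and take the closure of the family in $\ov M_{0,2}(Y,\beta)$. Every $x\in X$ lies on a member of the closure. Since $X$ is not uniruled, Lemma~\ref{lmm:connected} shows that a very general $x$ is the image of one of the markings. So we may assume that the first evaluation map is onto $X$.

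Cut by general hyperplanes, pass to a finite cover, and resolve. We get a smooth projective $Z$ of dimension $n$ and a family of stable maps $f\colon\cC\to Y$ over $Z$, with markings $\sigma_1,\sigma_2$. Its general member is one of our $\GG$-curves, and $e_1$ is surjective, where $e_j:=f\sigma_j$. The equality $a[e_1(z)]+b[e_2(z)]=i^{*}\beta$ holds for general $z$, and hence for all $z$. This proves~(1).

Let $Z^0$ be the open set of $z$ such that $f^{-1}(X)\cap\cC_z$ is finite and the two markings lie on the same irreducible component of $\cC_z$. To prove~(2), suppose that $e_1(z)$ is not special. By~(1), neither is $e_2(z)$. By Lemma~\ref{lmm:connected} we have $f^{-1}(X)\cap\cC_z=\Gamma_1\cup\Gamma_2$, where $\Gamma_j$ is the connected component of $\sigma_j(z)$. We have $\Gamma_1\ne\Gamma_2$, because otherwise $[e_1(z)]=[e_2(z)]$ would lie in $V$ by~(1). By Corollary~\ref{crl:exc}, $f$ contracts $\Gamma_1$ and $\Gamma_2$.

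Consider a component of $\cC_z$ which meets $\Gamma_1\cup\Gamma_2$ and is not contained in it. If it met only one $\Gamma_j$, it would be an $\aff^1$-curve and $e_j(z)$ would be special. So it meets both. Since $\cC_z$ is a tree, there is exactly one such component. Stability now forces each $\Gamma_j$ to be a point, and thus $z\in Z^0$.

Over $Z^0$ the divisor $f^{*}X$ contains no component of a fiber, so $f^{*}X=a\sigma_1+b\sigma_2$. Let $N_j$ be the class of the normal bundle of $\sigma_j$. Then $e_1^{*}H=aN_1$ and $e_2^{*}H=bN_2$. The divisor $\sigma_1-\sigma_2$ has degree $0$ on every component of every fiber, so its class is pulled back from $Z^0$. Restricting it to the two sections we get $N_1=-N_2$, and~(3) follows. Lastly, for any $\alpha\in\CH(X)$ the push-forward of $f^{*}i_{*}\alpha$ to $Z^0$ equals $a\,e_1^{*}\alpha+b\,e_2^{*}\alpha$. This gives~(4).
\end{proof}

\section{The canonical $0$-cycle}\label{sec:canonical}
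\subsection{Restrictions of curves}
The goal of this subsection is the following result.

\begin{prp}\label{prp:rankone}
There is a class $o_X$ of degree $1$ such that $V=\QQ\,o_X$. Moreover $X$ contains a big effective divisor all of whose points are special.
\end{prp}

We begin with a consequence of the Hodge Index Theorem.

\begin{lmm}\label{lmm:hodge}
Let $A$ be a nef and big $\QQ$-divisor on a smooth projective variety of dimension at least $2$. Then some connected component of the support of $A$ supports a nef and big $\QQ$-divisor.
\end{lmm}
\begin{proof}
Compute intersection numbers on a general complete intersection surface. Since $A^2>0$, the part $A_0$ of $A$ supported on some connected component has $A_0^2>0$. Write $A=A_0+A_{+}-A_{-}$, where $A_{\pm}$ are effective, disjoint from $A_0$, and have no common component. If $A_{+}\ne0$, then $A_{+}^2<0$ by the Hodge Index Theorem. This contradicts $0\le A\cdot A_{+}\le A_{+}^2$. Thus $A_0=A+A_{-}$, which is big. It has degree $0$ on curves contained in the support of $A_{-}$. On any other curve its degree is at least that of $A$. Hence it is nef.
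\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:rankone}]
The class $b\,e_1^{*}H+a\,e_2^{*}H$ is nef and big on $Z$. By Item~(3) of Proposition~\ref{prp:Z} it is represented by a divisor supported on $Z\setminus Z^0$. By Lemma~\ref{lmm:hodge} there is a nef and big $A_0$ supported on a connected closed set $S\subset Z\setminus Z^0$. The points of $e_1(S)$ are special, so they all have the same class, which we call $o_X$. The big divisor $e_{1*}A_0$ is supported on $e_1(S)$, and this proves the second statement.

Let $f\colon\PP^1\to Y^0$ be very free, of class $\beta$ and $H$-degree $d$. By Claim~\ref{clm:free} it suffices to prove that $i^{*}\beta=d\,o_X$. After deforming $f$, we may assume that it is an immersion~\cite[II.3.14]{Kol} which meets $X$ transversely at $p_1,\dots,p_d\in\PP^1$. Its normal bundle is $\cN=\bigoplus_{l=1}^n\cO(a_l)$, with $a_l\ge1$ and $\sum a_l=d-2$.

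As $f$ deforms, its points of contact with $X$ describe an irreducible subset of $X^d$. Let $W$ be its closure. Then $\sum[x_j]=i^{*}\beta$ for all $(x_1,\dots,x_d)\in W$. For $J\subset\{1,\dots,d\}$, the dimension of the projection of $W$ to $X^J$ is at least the rank of $H^0(\cN)\to\bigoplus_{j\in J}\cN_{p_j}$. That rank is
\begin{equation}\label{eq:rank}
\sum_{l=1}^n\min\{a_l+1,|J|\}\ \ge\ \min\{|J|,d-2+n\}=|J|.
\end{equation}
For $|J|=1$ the rank is $n$, so $W$ dominates each factor. Hence there is an irreducible $W'\subset Z^d$ which maps onto $W$, is generically finite over it, and dominates each factor $Z$.

Let $w\in W'$ be general. By~\eqref{eq:rank} and Rado's theorem on independent transversals~\cite{Rado}, there are cotangent vectors to $Z$ at the points $\pr_j(w)$, one for each $j$, whose pull-backs to $T_wW'$ are linearly independent. Let $B$ be very ample on $Z$, let $B_j:=\pr_j^{*}B$, and let $\Theta:=(\sum B_j)^{\dim W'-d}$. Suitable members of these base point free linear systems cut out $w$ as an isolated point of $W'$. Therefore $B_1\cdots B_d\cdot\Theta\cdot W'>0$, see~\cite[12.2]{Ful}.

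Write $A_0\equiv\epsilon B+F$, with $\epsilon>0$ and $F$ effective. No $\pr_j^{-1}(F)$ contains $W'$, and $A_0$ and $B$ are nef. Replacing one factor at a time, we get
\begin{equation*}
\pr_1^{*}A_0\cdots\pr_d^{*}A_0\cdot\Theta\cdot W'\ \ge\ \epsilon^dB_1\cdots B_d\cdot\Theta\cdot W'>0.
\end{equation*}
Thus $W'$ meets $S^d$, and consequently $i^{*}\beta=d\,o_X$.
\end{proof}

\subsection{Vanishing classes}
\begin{prp}\label{prp:vanishing}
Let $\alpha\in\CH^p(X)$ and $\alpha'\in\CH^{n-p}(X)$. If $i_{*}\alpha=i_{*}\alpha'=0$, then $\alpha\cdot\alpha'\in V$.
\end{prp}
\begin{proof}
Let $\zeta:=\alpha\cdot\alpha'$, and let $\delta_j$ be the degree of $e_j$. Thus $\delta_1>0$ and $\delta_2\ge0$. By Item~(4) of Proposition~\ref{prp:Z}, the $0$-cycle $a^2e_1^{*}\zeta-b^2e_2^{*}\zeta$ is supported on $Z\setminus Z^0$. By Item~(2), its push-forward by $e_1$ lies in $V$. By Item~(1), $a\,e_{1*}e_2^{*}\zeta$ is congruent to $-b\,\delta_2\zeta$ modulo $V$. Hence $(a^3\delta_1+b^3\delta_2)\zeta\in V$.
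\end{proof}

\begin{lmm}\label{lmm:split}
If $Y$ has trivial Chow groups, then $\CH^p(X)=i^{*}\CH^p(Y)+\ker i_{*}$ for all $p$.
\end{lmm}
\begin{proof}
It suffices to prove that $i_{*}H^{*}(X;\QQ)=i_{*}i^{*}H^{*}(Y;\QQ)$. In Case~(F) this follows from the Lefschetz Hyperplane Theorem in degrees smaller than $n$, and from Hard Lefschetz in the remaining degrees.

In Case~(T) the linear system $|H|$ is base point free, so its universal member is a projective bundle over $Y$. By Deligne's theorem on invariant cycles~\cite{Del}, $i^{*}H^{*}(Y;\QQ)$ is the space of monodromy invariants. The monodromy is semisimple~\cite{Del}, so the intersection form is non-degenerate on this space. Its orthogonal is $\ker i_{*}$, and the statement follows.
\end{proof}

\section{Classes restricted from the ambient variety}\label{sec:ambient}
\subsection{The main result}
Let
\begin{equation*}
\ga^p:=\{\gamma\in\CH^p(Y)\mid i^{*}\gamma\cdot\alpha\in V\ \text{for all }\alpha\in\CH^{n-p}(X)\}.
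\end{equation*}
Then $\ga:=\bigoplus_p\ga^p$ is an ideal of $\CH(Y)$. It contains $i_{*}\CH(X)$, and in particular $H$, because $i^{*}i_{*}\eta\cdot\alpha=i^{*}i_{*}(\eta\cdot\alpha)$. By Corollaries~\ref{crl:sigma} and~\ref{crl:exc} we get the following:
\begin{equation}\label{eq:support}
\text{every class supported on $X\cup\Sigma_k\cup\Exc$ belongs to $\ga$.}
\end{equation}

Suppose that $Y$ is Fano, and let $q\in\Hom(H_2(Y;\ZZ),\CC^{*})$. Let $K_q$ be the operator of small quantum multiplication by $c_1(Y)$ with parameter $q$. For a curve class $\beta$ with $d=H\cdot\beta\ge2$, let $N_{\beta}:=\langle\psi^{d-2}[pt]\rangle_{0,1,\beta}$ be the descendant invariant of a point. Set $N_{\beta}:=0$ if $d=1$. The \emph{quantum period} of $Y$ is the entire function
\begin{equation*}
G_q(t):=1+\sum_{\beta\ne0}N_{\beta}\,q^{\beta}t^{H\cdot\beta}.
\end{equation*}
Its \emph{type} is $\limsup_{|t|\to\infty}|t|^{-1}\log|G_q(t)|$.

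\begin{hyp}\label{hyp:quantum}
For some $q$, every multiple root of the characteristic polynomial of $K_q$ has absolute value smaller than the type of $G_q$.
\end{hyp}

The rest of the section is devoted to the following result.

\begin{thm}\label{thm:ambient}
We have $\ga^p=\CH^p(Y)$ for all $p>0$ in each of the following cases:
\begin{enumerate}
\item Case~(T).
\item Case~(F), if $Y$ has trivial Chow groups and satisfies Hypothesis~\ref{hyp:quantum}.
\end{enumerate}
Rational homogeneous varieties satisfy the assumptions of Item~(2).
\end{thm}

\subsection{Toric varieties}
Assume that we are in Case~(T). Let $h(m):=\sum_{l=1}^m1/l$, so that $h(0)=0$.

\begin{lmm}\label{lmm:harmonic}
If $\beta=(d_j)$ is a positive class, then $\sum_jh(d_j)D_j\in\ga$.
\end{lmm}
\begin{proof}
Let $d:=H\cdot\beta=\sum d_j$, let $k:=L\cdot\beta$, and let $\Omega:=Y\setminus(X\cup\Sigma_k\cup\Exc)$. The tuples of polynomials~\eqref{eq:poly} with $y\in\Omega$ form the total space of the vector bundle $\cV=\bigoplus_j\cO_{\Omega}(D_j)^{\oplus d_j}$, of rank $d$. Let $\CC^{*}$ act with weight $l$ on $u_{j,l}$. View $s$ as a polynomial in the homogeneous coordinates, and write
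\begin{equation*}
s(u(t))=s(y)t^d+c_1(u)t^{d-1}+\dots+c_d(u).
\end{equation*}
Then $c_l$ is a section of the pull-back of $H$ to $\cV$, of weight $l$.

We claim that the common zero set of $c_1,\dots,c_d$ is the zero section. Suppose that $s(u(t))=s(y)t^d$. The tuple $u$ defines a morphism $f\colon\PP^1\to Y$ of $L$-degree at most $k$, with $f(\infty)=y$ and $f^{-1}(X)\subset\{0\}$. Since $y\notin\Sigma_k\cup\Exc$, the morphism $f$ is constant. In particular $u_j=0$ whenever $y_j=0$.

Since $\nu$ is an isomorphism near $y$, the cone of the orbit of $y$ belongs to the fan of $\ov Y$. A rational point in the relative interior of the corresponding face of the polytope of $H$ gives a monomial $r$ of class $mH$, for some $m>0$. It involves exactly those coordinates which do not vanish at $y$. Since $f$ is constant, $r(u(t))/s(u(t))^m$ is a non-zero constant. So if $y_j\ne0$, then $u_j$ has no root other than $0$, i.e.~$u_j=y_jt^{d_j}$. This proves the claim.

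It follows that the equivariant Euler class defined by $(c_1,\dots,c_d)$ is a positive multiple $\mu$ of the class of the zero section. Since $H$ is trivial on $\Omega$, this reads
\begin{equation*}
d!\,z^d=\mu\prod_j\prod_{l=1}^{d_j}(D_j+lz)\quad\text{in }\ \CH^{*}_{\CC^{*}}(\cV)=\CH^{*}(\Omega)[z].
\end{equation*}
The coefficient of $z^{d-1}$ shows that $\sum h(d_j)D_j$ vanishes on $\Omega$. We conclude by~\eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Item~(1) of Theorem~\ref{thm:ambient}]
The ring $\CH(Y)$ is generated by divisors. So it suffices to prove that a class $(w_j)\in N_1(Y)_{\QQ}$ orthogonal to $\ga^1$ is zero. The new divisors are disjoint from $X$, and hence they lie in $\ga$. Thus $w_j=0$ for new rays. Since $H\in\ga$, we also have $\sum w_j=0$. From now on all sums run over old rays.

Let $(d_j)$ be positive. By Lemma~\ref{lmm:harmonic}, $\sum w_jh(md_j)=0$ for all $m>0$. Letting $m\to\infty$, we get $\sum w_j\log d_j=0$. By homogeneity and continuity this holds for every real relation $\sum d_jv_j=0$ with all $d_j>0$. Differentiating in the direction $(w_j)$, we get $\sum w_j^2/d_j=0$. Hence all $w_j$ vanish.
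\end{proof}

\subsection{Descendants}
For the rest of the section we are in Case~(F), and $Y$ has trivial Chow groups. Let $\beta\ne0$ be an effective class and let $d:=H\cdot\beta$. Let $\psi$ be the cotangent line at the marking on $M:=\ov M_{0,1}(Y,\beta)$.

\begin{lmm}\label{lmm:psi}
We have $\ev_{*}(\psi^{d-1}\cap\xi)\in\ga$ for every $\xi\in\CH_{*}(M)$.
\end{lmm}
\begin{proof}
Let $\Omega:=Y\setminus(X\cup\Sigma_k)$, where $k=L\cdot\beta$. We work over $\ev^{-1}(\Omega)$. Let $\rho$ be the contraction of the universal curve onto the component $C_0$ which carries the marking. Its target is a $\PP^1$-bundle with a section, and the complement of the section is a torsor under the line bundle $\psi$.

The complex $R\rho_{*}[f^{*}\cO_Y(-X)\to\cO]$ is exact near the section. Its divisor in the sense of~\cite{KM} is therefore a relative Cartier divisor disjoint from the section. On a fiber it is the effective divisor of degree $d$ given by
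\begin{equation}\label{eq:divisor}
(f|_{C_0})^{*}X+\sum_lm_l[t_l],
\end{equation}
where $m_l$ is the $H$-degree of the tree attached to $C_0$ at $t_l$. The barycenter of this divisor trivializes the torsor. The elementary symmetric functions of its $d$ points then define a section of $\psi^{\otimes2}\oplus\dots\oplus\psi^{\otimes d}$. This section vanishes exactly where~\eqref{eq:divisor} is supported at one point.

That never happens. If $f|_{C_0}$ is not constant, it would be an $\aff^1$-curve through a point of $\Omega$. If $f|_{C_0}$ is constant, then by stability at least two trees are attached to $C_0$, and each has positive degree. Hence $\psi^{d-1}\cap\xi$ vanishes on $\ev^{-1}(\Omega)$. (For $d=1$ the argument shows that $\ev^{-1}(\Omega)$ is empty.) We conclude by~\eqref{eq:support}.
\end{proof}

For $\gamma\in\CH^p(Y)$ and $l\ge0$, let
\begin{equation*}
\Phi_{\beta,l}(\gamma):=\ev_{1*}\big(\psi_1^l\,\ev_2^{*}\gamma\cap[\ov M_{0,2}(Y,\beta)]^{vir}\big)\in\CH^{p+l-d+1}(Y).
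\end{equation*}

\begin{crl}\label{crl:phi}
Modulo $\ga$ we have $\Phi_{\beta,d-1}(\gamma)\equiv N_{\beta}\gamma$, and $\Phi_{\beta,l}(\gamma)\equiv0$ for $l\ge d$.
\end{crl}
\begin{proof}
Let $\pi\colon\ov M_{0,2}(Y,\beta)\to M$ forget the second marking, and let $\xi:=\pi_{*}(\ev_2^{*}\gamma\cap[\ov M_{0,2}(Y,\beta)]^{vir})$. The comparison formula for cotangent classes gives
\begin{equation*}
\Phi_{\beta,l}(\gamma)=\ev_{*}(\psi^l\cap\xi)+\gamma\cdot\ev_{*}(\psi^{l-1}\cap[M]^{vir}),
\end{equation*}
where the last term is absent if $l=0$. For $d\ge2$ we have $\ev_{*}(\psi^{d-2}\cap[M]^{vir})=N_{\beta}[Y]$. Now apply Lemma~\ref{lmm:psi}.
\end{proof}

\subsection{The quantum differential equation}
Fix $q$, and write $G=G_q$ and $K=K_q$. Let $\star$ be the small quantum product with parameters $q^{\beta}t^{H\cdot\beta}$, and let
\begin{equation*}
\Phi(\gamma):=\gamma+\sum_{\beta\ne0}\sum_{l\ge0}q^{\beta}t^{H\cdot\beta}\Phi_{\beta,l}(\gamma).
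\end{equation*}
The divisor equation and the topological recursion relation give the quantum differential equation (see~\cite[Ch.~10]{CK}):
\begin{equation*}
t\frac{d}{dt}\Phi(\gamma)+H\cdot\Phi(\gamma)=\Phi(H\star\gamma).
\end{equation*}
Let $\ell$ be a linear form on $\CH(Y)$ which vanishes on $H\cdot\CH(Y)$. Then $\varphi:=\ell\circ\Phi$ satisfies
\begin{equation}\label{eq:flat}
t\frac{d}{dt}\varphi(\gamma)=\varphi(H\star\gamma).
\end{equation}
This system has a regular singularity at $0$ and no other finite singularity, so the series $\varphi(\gamma)$ are entire functions. We let $\varphi_0$ be the solution obtained when $\ell$ is the projection onto $\CH^0(Y)=\QQ$. Thus $\varphi_0(1)=G$.

\begin{proof}[Proof of Item~(2) of Theorem~\ref{thm:ambient}]
Choose $q$ as in Hypothesis~\ref{hyp:quantum}. Suppose that $\gamma\in\CH^p(Y)\setminus\ga$ for some $p>0$. Let $\ell$ be a linear form which vanishes on $\ga$ and on all codimensions other than $p$, with $\ell(\gamma)=1$. Since $H\in\ga$, the function $\varphi=\ell\circ\Phi$ satisfies~\eqref{eq:flat}. By Corollary~\ref{crl:phi},
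\begin{equation}\label{eq:twice}
\varphi(1)=0,\qquad\varphi(\gamma)=G.
\end{equation}

Make $E:=\CH(Y)\otimes\CC(t)$ into a differential module by setting $\partial\eta:=t^{-1}H\star\eta$ for $\eta\in\CH(Y)$. By~\eqref{eq:flat}, $\varphi_0$ and $\varphi$ extend to homomorphisms of differential modules from $E$ to the field of meromorphic functions on $\CC$. Let $E_1\subset E$ be the submodule generated by $1$, and let $F\neq0$ be the differential module generated by the function $G$. Then $F=\varphi_0(E_1)$ is a quotient of $E_1$. By~\eqref{eq:twice}, $F$ is also a subquotient of $E/E_1$.

Let $R\subset\CC(t)$ be the local ring at $t=\infty$. Suppose that a differential module $E'$ has an $R$-lattice $\Lambda$ stable under $\partial$. Let $\chi_{E'}$ be the characteristic polynomial of $\partial$ on $\Lambda/t^{-1}\Lambda$. It does not depend on $\Lambda$. Indeed, any two stable lattices are joined by a chain of stable lattices with steps of the form $t^{-1}\Lambda\subset\Lambda'\subset\Lambda$. For such a step, both reductions are extensions built from $\Lambda/\Lambda'$ and $\Lambda'/t^{-1}\Lambda$. Submodules and quotients inherit stable lattices, and $\chi$ is multiplicative in exact sequences.

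Take a homogeneous basis $\{\eta\}$ of $\CH(Y)$. In the basis $\{t^{-\deg\eta}\eta\}$ of $E$, the matrix of $\partial$ is $K-t^{-1}\deg$, where $\deg$ is the grading by codimension. Thus $\chi_E$ is the characteristic polynomial of $K$, and $\chi_F^2$ divides it. So every root of $\chi_F$ is a multiple root of $\chi_E$.

Let $r$ be the largest absolute value of a root of $\chi_F$. A basis of a stable lattice in $F$ is a vector of functions $g$ satisfying $g'=(B+O(1/t))g$ near $\infty$, where $B$ is a constant matrix of spectral radius $r$. By Gronwall's inequality $g=O(e^{(r+\epsilon)|t|})$ for every $\epsilon>0$. Since $G$ is a $\CC(t)$-linear combination of the entries of $g$, its type is at most $r$. This contradicts Hypothesis~\ref{hyp:quantum}.
\end{proof}

\subsection{Homogeneous varieties}
We prove the last statement of Theorem~\ref{thm:ambient}. Let $Y$ be rational homogeneous. It is Fano, and it has trivial Chow groups by the Bruhat decomposition. Take $q=1$. In the Schubert basis, the coefficient of each power of $t$ in $H\star$ is a matrix with non-negative entries, and the matrix $K$ is irreducible by Cheong and Li~\cite{CL}. Let $T$ be the spectral radius of $K$. By the Perron-Frobenius Theorem, all eigenvalues of absolute value $T$ are simple, and $Kv=Tv$ for a vector $v$ with positive coordinates. It therefore suffices to prove that the type of $G$ is at least $T$.

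Let $\eta$ be a Schubert class. The coefficient of $t^m$ in $\varphi_0(\eta)$ is non-negative. This follows from~\eqref{eq:flat} by induction on $m$ and descending induction on $\deg\eta$. Set $u(\eta):=t^{-\deg\eta}\varphi_0(\eta)$, and extend $u$ linearly. For $t>0$ we have $u(\eta)\ge0$, $u(1)=G\ge1$, and
\begin{equation}\label{eq:u}
u(\eta)'=u(K\eta)-t^{-1}\deg(\eta)\,u(\eta).
\end{equation}
Hence $u(v)'\ge(T-(n+1)/t)\,u(v)$. It follows that $u(v)\ge c\,t^{-n-1}e^{Tt}$ for $t\ge1$, with $c>0$.

By irreducibility, $\sum_{j=0}^mK^j(1)$ has positive coordinates for some $m$. By~\eqref{eq:u}, the $j$-th derivative of $G$ equals $u(K^j(1))+O(1/t)\,u(v)$. Thus $\sum_{j=0}^mG^{(j)}\ge c'u(v)$ for $t\gg0$, with $c'>0$. Differentiation does not increase the type of an entire function, so the type of $G$ is at least $T$.
\qed

\section{Proof of the main result}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:fano}]
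We are in Case~(F) of Hypothesis~\ref{hyp:setting}. By Proposition~\ref{prp:rankone} we have $V=\QQ\,o_X$, so the special points are the points of class $o_X$. The class $c_n(X)$ is restricted from $Y$ by the normal bundle sequence. If $n\ge3$, every divisor class on $X$ is restricted from $Y$ by the Lefschetz Theorem. This proves Item~(1). Item~(2) follows from Proposition~\ref{prp:rankone} and Corollary~\ref{crl:exc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Case~(a), replace $Y$ by a projective toric resolution which is an isomorphism over the smooth locus. In all three cases, Hypothesis~\ref{hyp:setting} then holds, $Y$ has trivial Chow groups, and Theorem~\ref{thm:ambient} applies.

Let $\alpha\in\CH^p(X)$ and $\alpha'\in\CH^{n-p}(X)$, where $0<p<n$. By Lemma~\ref{lmm:split} we may write $\alpha=i^{*}\gamma+\alpha_0$ and $\alpha'=i^{*}\gamma'+\alpha_0'$, with $i_{*}\alpha_0=i_{*}\alpha'_0=0$. Then
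\begin{equation*}
\alpha\cdot\alpha'=i^{*}\gamma\cdot\alpha'+i^{*}\gamma'\cdot\alpha_0+\alpha_0\cdot\alpha_0'.
\end{equation*}
The first two terms lie in $V$ by Theorem~\ref{thm:ambient}, and the third lies in $V$ by Proposition~\ref{prp:vanishing}. Hence $\DCH_0(X)\subset V=\QQ\,o_X$, by Proposition~\ref{prp:rankone}. Equality holds because $(L|_X)^n$ is decomposable and has positive degree. The statement on rational curves is Corollary~\ref{crl:exc}.
\end{proof}

\end{document}
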